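# A short proof of the separability theorem for the Ambient Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirschkoff, Lozes and Sangiorgi proved that two processes of the public calculus of Mobile Ambients satisfy the same formulas of the Ambient Logic exactly when they are intensionally bisimilar. The logic is finitary, and the processes need not be image-finite.

We give a short, self-contained proof. All derivatives of a process are forests over a finite stock of guarded terms and messages. We apply the Hennessy–Milner argument to this stock, and describe the forests with the spatial connectives and one formula that detects infinite multiplicity. A single lemma on lifting relations to forests serves for both soundness and completeness. The inductive characterisation of logical equivalence is obtained as a consequence.

## 1. Introduction

The Ambient Logic (AL) of Cardelli and Gordon [2] is a modal logic whose models are the processes of Mobile Ambients (MA) [1]. We consider the public calculus, which has replication and communication of names but no restriction.

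A process can be pictured as an unordered forest. Ambients give its nesting structure. Inside them sit prefixed processes, abstractions and messages, which we call *atoms*. A reduction consumes one or two atoms, releases their continuations and rearranges the forest. Because of replication, a node can have infinitely many children, and a process can have infinitely many inequivalent reducts. For example,
$$!k[\mathsf{in}\,n.\mathbf 0]\mid n[\mathbf 0]\ \Longrightarrow\ !k[\mathsf{in}\,n.\mathbf 0]\mid n[\,k[\mathbf 0]\mid\dots\mid k[\mathbf 0]\,]$$
with any finite number of copies of $k[\mathbf 0]$. The only temporal connective of AL refers to $\Longrightarrow$, so the usual argument for image-finite systems [5] does not apply.

Nevertheless, Hirschkoff, Lozes and Sangiorgi [8] showed that logical equivalence $=_L$ coincides on all of MA with *intensional bisimilarity* $\simeq_{\rm int}$, and with an inductively defined relation $\sim_{\rm ind}$. We reprove this theorem (Corollary 4.9).

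The completeness proof in [8] first establishes the inductive characterisation. It then constructs formulas for guarded terms, by induction on a sequentiality degree defined through eta normal forms. It imports from [7] possibility and necessity modalities, a test for name occurrence, and separate formulas for four kinds of replicated process, three of them subject to selectivity conditions. Soundness is proved with the help of a second bisimilarity.

Our proof rests on three observations.

First, formulas for atoms need not be constructed. Only finitely many atoms are involved in comparing two processes. Within a finite set, each $=_L$-class is defined by a finite conjunction, simply by the definition of $=_L$. It remains to describe the forest above the atoms, which is an induction on its height.

Second, the only difficulty in describing a forest is to tell infinitely many equivalent components from finitely many. One formula does this for all kinds of component: it says that some environment can clear them all away. In a class of equivalent atoms, it is enough to check that a shallowest member can be cleared. The other members inherit the property, because it is expressed by a formula.

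Third, a relation on atoms lifts to a bisimulation on forests as soon as related atoms answer each other's transitions. Applied to $\simeq_{\rm int}$, this gives the congruence property needed for soundness. Applied to $=_L$, it gives completeness.

Eta normal forms, the sequentiality degree, necessity modalities, the occurrence test, selectivity and the second bisimilarity all disappear. No result of [7] or [8] is assumed, and the few derived formulas we use are verified here.

**Other related work.** Intensional bisimilarity and the encoding of capabilities and communication in AL are due to Sangiorgi [10]. Our three capability tests are his, as presented in [7, §3.2], and our message formulas follow the same testing method. We claim no novelty for Section 3.3. Expressing replication through persistence is an idea of [6, 7]. From [8] we take the finiteness of the set of frozen subterms, and the use of formulas that are characteristic only within a given set of processes.

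The reading of structural congruence by multisets and trees goes back to Engelfriet and Gelsema [4] and, for ambients, to Dal Zilio [3]. The lifting lemma is a form of bisimulation up to context [9]. Our contribution is the reorganisation of the proof around the three observations above. We know of no other proof for the full calculus than that of [8].

**Structure of the paper.** Section 2 fixes the calculus and the logic. Section 3 introduces intensional bisimilarity, proves the lifting lemma, derives the modalities and establishes soundness. Section 4 proves completeness and then deduces the inductive characterisation. Section 5 concludes.

## 2. Background

### 2.1. Syntax of Mobile Ambients

There are infinitely many names $n,m,h,k$ and variables $x,y,z$, and $\eta$ stands for either. Capabilities and terms are given by
$$\mathsf{cap}::=\mathsf{in}\,\eta\ \ \big|\ \ \mathsf{out}\,\eta\ \ \big|\ \ \mathsf{open}\,\eta,$$
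$$P::=\mathbf 0\ \ \big|\ \ (P\mid P)\ \ \big|\ \ !P\ \ \big|\ \ \eta[P]\ \ \big|\ \ \mathsf{cap}.P\ \ \big|\ \ \langle\eta\rangle\ \ \big|\ \ (x)P .$$
The abstraction $(x)P$ binds $x$, and terms are taken up to alpha conversion. A *process* is a closed term. *Structural congruence* $\equiv$ is the least congruence that makes parallel composition associative and commutative with unit $\mathbf 0$ and satisfies
$$!P\equiv\ !P\mid P,\qquad !\mathbf 0\equiv\mathbf 0,\qquad !(P\mid Q)\equiv\ !P\mid\ !Q,\qquad !!P\equiv\ !P .$$

A term of one of the last four forms of the grammar is *single*. Its *head* is its outermost constructor, including the name or capability carried. Its *body*, if any, is the term under the head. A single process that is not an ambient is an *atom*. We use $a,b$ for atoms and $c,d,e$ for single terms.

To each term $P$ we attach a multiset $\|P\|$, with finite support and multiplicities in $\mathbb N\cup\{\omega\}$. For single $c$, the multiset $\|c\|$ has one element, which records the head of $c$ and the $\equiv$-class of its body. Further,
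$$\|\mathbf 0\|=\emptyset,\qquad \|P\mid Q\|=\|P\|+\|Q\|,\qquad \|!P\|=\omega\cdot\|P\|.$$

**Lemma 2.1.** *$P\equiv Q$ iff $\|P\|=\|Q\|$.*

*Proof.* The two sides of each law have the same multiset, and applying a law under a head does not change the class of the body. This gives the forward implication.

Conversely, note that $!P\mid\ !P\equiv\ !!P\mid\ !P\equiv\ !!P\equiv\ !P$. With this equation the laws bring every term to the form
$$c_1\mid\dots\mid c_r\mid\ !d_1\mid\dots\mid\ !d_s, \tag{2.1}$$
where the $d_j$ list the elements of multiplicity $\omega$ once each, and the $c_i$ list the others with their multiplicities. The multiset determines this form up to $\equiv$. ∎

From now on we identify congruent processes. A process is thus a countable family of single processes, its *components*, among which only finitely many are different. Every subfamily is a process, and the decompositions $P\equiv P_1\mid P_2$ are exactly those obtained by splitting the family in two.

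The *active atoms* of $P$ are its atomic components together with, recursively, the active atoms of the bodies of its ambient components. The *height* of $P$ is the largest nesting of ambients outside atoms. Its *guard depth* $\mathrm{gd}(P)$ is the largest nesting of capability prefixes and abstractions. Both numbers are finite.

### 2.2. Operational semantics

Reduction $\longrightarrow$ is the least relation on processes, taken up to $\equiv$, that is preserved by the contexts $-\mid R$ and $n[-]$ and contains the axioms
$$\begin{aligned}
\mathsf{open}\,n.P\mid n[Q]&\longrightarrow P\mid Q,\\
m[\mathsf{in}\,n.P\mid Q]\mid n[R]&\longrightarrow n[m[P\mid Q]\mid R],\\
n[m[\mathsf{out}\,n.P\mid Q]\mid R]&\longrightarrow m[P\mid Q]\mid n[R],\\
\langle n\rangle\mid (x)P&\longrightarrow P\{n/x\}.
\end{aligned}$$
We write $\Longrightarrow$ for zero or more reductions.

### 2.3. Ambient Logic

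Formulas are built from $\top$, $\neg$, $\vee$ and $\forall x$, read classically with $x$ ranging over names, and from the six connectives below. Variables may occur in place of names. For closed formulas:

- $P\models 0$ iff $P\equiv\mathbf 0$.
- $P\models n[\mathcal A]$ iff $P\equiv n[P']$ with $P'\models\mathcal A$.
- $P\models\mathcal A\mid\mathcal B$ iff $P\equiv P_1\mid P_2$ with $P_1\models\mathcal A$ and $P_2\models\mathcal B$.
- $P\models\Diamond\mathcal A$ iff $P\Longrightarrow P'\models\mathcal A$ for some $P'$.
- $P\models\mathcal A@n$ iff $n[P]\models\mathcal A$.
- $P\models\mathcal A\triangleright\mathcal B$ iff $P\mid R\models\mathcal B$ for every process $R\models\mathcal A$.

We write $P=_LQ$ when $P$ and $Q$ satisfy the same closed formulas. Besides $\wedge$ and $\exists$, we use the standard abbreviations [2, 7]
$$\mathcal A\blacktriangleright\mathcal B:=\neg(\mathcal A\triangleright\neg\mathcal B),\qquad \mathsf{One}:=\neg0\wedge\neg(\neg0\mid\neg0),\qquad \mathsf{Atom}:=\mathsf{One}\wedge\neg\exists y.\,y[\top].$$
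The first holds of $P$ iff $P\mid R\models\mathcal B$ for some $R\models\mathcal A$. The other two define the single processes and the atoms.

## 3. Intensional bisimilarity

### 3.1. Definitions

A *label* $\mu$ is one of $\mathsf{in}\,n$, $\mathsf{out}\,n$, $\mathsf{open}\,n$, $\langle n\rangle$ and $?n$. We call $n$ the *name of* $\mu$. The labelled transitions are
$$\mathsf{cap}.P\mid R\xrightarrow{\mathsf{cap}}P\mid R,\qquad \langle n\rangle\mid R\xrightarrow{\langle n\rangle}R,\qquad (x)P\mid R\xrightarrow{?n}P\{n/x\}\mid R .$$
A *step* is a reduction or a labelled transition. The following facts are immediate from the rules.

- **(F1)** A step does not increase guard depth, and introduces no new name except the one received in an input transition.
- **(F2)** Steps are preserved by every map from names to names, injective or not, applied to the processes and the label.
- **(F3)** A step leaves all but at most two components in place.
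- **(F4)** An atom has no reduction. An abstraction has one transition for each label $?n$, and no others. Any other atom has exactly one transition. If $a\xrightarrow{\mu}P$, every component of $P$ has smaller guard depth than $a$.

Write $\overset{\mu}{\Longrightarrow}$ for the composite $\Longrightarrow\xrightarrow{\mu}\Longrightarrow$. In the bisimulation game, a transition labelled $\mu$ is answered by the relation $\overset{\mu}{\rightsquigarrow}$, defined by
$$\begin{aligned}
Q\overset{\mathsf{in}\,n}{\rightsquigarrow}Q'&\quad\text{iff}\quad Q\overset{\mathsf{in}\,n}{\Longrightarrow}\big(\overset{\mathsf{out}\,n}{\Longrightarrow}\ \overset{\mathsf{in}\,n}{\Longrightarrow}\big)^*\,Q',\\
Q\overset{\mathsf{out}\,n}{\rightsquigarrow}Q'&\quad\text{iff}\quad Q\overset{\mathsf{out}\,n}{\Longrightarrow}\big(\overset{\mathsf{in}\,n}{\Longrightarrow}\ \overset{\mathsf{out}\,n}{\Longrightarrow}\big)^*\,Q',\\
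Q\overset{\mu}{\rightsquigarrow}Q'&\quad\text{iff}\quad Q\overset{\mu}{\Longrightarrow}Q'\qquad(\mu=\mathsf{open}\,n\text{ or }\langle n\rangle),\\
Q\overset{?n}{\rightsquigarrow}Q'&\quad\text{iff}\quad Q\mid\langle n\rangle\Longrightarrow Q'.
\end{aligned}$$
The starred factors are known as *stuttering*.

**Definition 3.1.** *Intensional bisimilarity* $\simeq_{\rm int}$ is the largest *intensional bisimulation*, that is, the largest symmetric relation $\mathcal R$ on processes such that, whenever $P\,\mathcal R\,Q$:

1. if $P\equiv\mathbf 0$, then $Q\equiv\mathbf 0$;
2. if $P\equiv P_1\mid P_2$, then $Q\equiv Q_1\mid Q_2$ with $P_1\,\mathcal R\,Q_1$ and $P_2\,\mathcal R\,Q_2$;
3. if $P\equiv n[P']$, then $Q\equiv n[Q']$ with $P'\,\mathcal R\,Q'$;
4. if $P\xrightarrow{\mu}P'$, then $Q\overset{\mu}{\rightsquigarrow}Q'$ with $P'\,\mathcal R\,Q'$;
5. if $P\longrightarrow P'$, then $Q\Longrightarrow Q'$ with $P'\,\mathcal R\,Q'$.

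This is Definition 3.2 of [8], with its five labelled clauses gathered in clause 4. The next lemma says that an answer can replace a transition in any reduction.

**Lemma 3.2.** *If $Q\xrightarrow{\mu}Q'$, then $Q\overset{\mu}{\rightsquigarrow}Q'$. If $Q\overset{\mu}{\rightsquigarrow}Q'$, then $Q\mid R\overset{\mu}{\rightsquigarrow}Q'\mid R$. Moreover,*
$$\begin{aligned}
Q\mid n[R]&\Longrightarrow Q'\mid R&&\text{if }Q\overset{\mathsf{open}\,n}{\rightsquigarrow}Q',\\
m[Q]\mid n[R]&\Longrightarrow n[m[Q']\mid R]&&\text{if }Q\overset{\mathsf{in}\,n}{\rightsquigarrow}Q',\\
n[m[Q]\mid R]&\Longrightarrow m[Q']\mid n[R]&&\text{if }Q\overset{\mathsf{out}\,n}{\rightsquigarrow}Q',\\
Q\mid R&\Longrightarrow Q'\mid R'&&\text{if }Q\overset{\langle n\rangle}{\rightsquigarrow}Q'\text{ and }R\overset{?n}{\rightsquigarrow}R'.
\end{aligned}\tag{3.1}$$

*Proof.* The first two assertions and the first line of (3.1) follow directly from the definitions. In the second and third lines, each transition $\mathsf{in}\,n$ of the answer moves $m$ into $n$, each transition $\mathsf{out}\,n$ moves it out, and the reductions take place inside $m$. In the last line we have $Q\Longrightarrow\langle n\rangle\mid Q''$ and $Q''\Longrightarrow Q'$ for some $Q''$. Hence $Q\mid R\Longrightarrow Q''\mid\langle n\rangle\mid R\Longrightarrow Q'\mid R'$. ∎

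### 3.2. Lifting and congruence

**Definition 3.3.** Let $E$ be a symmetric relation on atoms. Its *lifting* $\widehat E$ is defined by induction on height: $P\,\widehat E\,Q$ if there is a bijection between the components of $P$ and those of $Q$ that pairs

- each atom $a$ with an atom $b$ such that $a\,E\,b$, and
- each ambient $n[P']$ with an ambient $n[Q']$ such that $P'\,\widehat E\,Q'$.

We call $E$ *stable* if, whenever $a\,E\,b$ and $a\xrightarrow{\mu}P$, there is $Q$ with $b\overset{\mu}{\rightsquigarrow}Q$ and $P\,\widehat E\,Q$.

The relation $\widehat E$ is symmetric, contains $E$, and relates only processes of equal height. Taking disjoint unions of bijections shows that it is preserved by parallel composition and replication. It is preserved by $n[-]$ by definition.

**Lemma 3.4 (Lifting lemma).** *If $E$ is stable, then $\widehat E\subseteq\ \simeq_{\rm int}$.*

*Proof.* We check that $\widehat E$ is an intensional bisimulation. Let $P\,\widehat E\,Q$. Clauses 1 and 3 hold by definition. For clause 2, carry the splitting of $P$ along the bijection.

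For clause 4, write $P\equiv a\mid P_2$ and $P'\equiv P_1\mid P_2$ with $a\xrightarrow{\mu}P_1$. Then $Q\equiv b\mid Q_2$ with $a\,E\,b$ and $P_2\,\widehat E\,Q_2$. Stability gives $b\overset{\mu}{\rightsquigarrow}Q_1$ with $P_1\,\widehat E\,Q_1$, and $Q\overset{\mu}{\rightsquigarrow}Q_1\mid Q_2$ is the required answer.

For clause 5, use induction on the derivation of $P\longrightarrow P'$. The two context rules follow from clauses 2 and 3, the induction hypothesis and the closure properties of $\widehat E$. Each axiom has the shape of a line of (3.1), with transitions in place of answers. By clauses 2 and 3, $Q$ has the shape of the same left-hand side, with $\widehat E$-related parts. Clause 4 answers the one or two transitions involved. That line of (3.1) then gives $Q\Longrightarrow Q'$, where $Q'$ is assembled in the same way as $P'$ from $\widehat E$-related parts. Thus $P'\,\widehat E\,Q'$. ∎

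**Lemma 3.5.** *Let $S$ be the restriction of $\simeq_{\rm int}$ to atoms. Then $\simeq_{\rm int}\ =\widehat S$. Moreover, $\simeq_{\rm int}$ is reflexive and is preserved by parallel composition, replication and ambients.*

*Proof.* By clauses 1 and 2 and symmetry, a process bisimilar to a single process is single. We show that $P\simeq_{\rm int}Q$ implies $P\,\widehat S\,Q$, by induction on the height of $P$.

Enumerate the components of both processes and pair them by a back-and-forth construction, keeping the two unpaired remainders bisimilar. If one remainder is empty, so is the other, and we stop. Otherwise take the first unpaired component, from $P$ at odd stages and from $Q$ at even stages. Clause 2 splits off a bisimilar component from the other remainder and leaves bisimilar remainders. Pair these two components.

Every component is eventually paired. By clause 3 and symmetry, each pair consists of two atoms, or of two ambients with the same name and bisimilar bodies. The induction hypothesis applies to those bodies, so $P\,\widehat S\,Q$.

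This inclusion and clause 4 show that $S$ is stable, so Lemma 3.4 gives the reverse inclusion. The preservation properties hold for every lifting. Finally, the identity is an intensional bisimulation by Lemma 3.2. ∎

### 3.3. Expressiveness results

We first define messages. A message can be told from an abstraction because its partner in a communication can contribute two new names. Put
$$\begin{aligned}
\mathsf{Msg}&:=\mathsf{Atom}\wedge\forall y.\forall z.\,\big(\mathsf{Atom}\blacktriangleright\Diamond\,y[z[0]]\big),\\
\mathsf{Echo}&:=\forall y.\,\big(\mathsf{Msg}\blacktriangleright\Diamond\,y[0]\big),\\
\mathsf{Msg}_n&:=\mathsf{Msg}\wedge\big(\mathsf{Echo}\triangleright\Diamond\,n[0]\big).
\end{aligned}$$

**Lemma 3.6.** *$P\models\mathsf{Msg}_n$ iff $P\equiv\langle n\rangle$.*

*Proof.* Every message satisfies $\mathsf{Msg}$: for names $h,k$, use the partner $(x)h[k[\mathbf 0]]$. Conversely, let $a\models\mathsf{Msg}$, and take distinct names $h,k$ not in $a$. Some atom $b$ has $a\mid b\Longrightarrow h[k[\mathbf 0]]$, and this sequence must start with a communication. By (F1), $b$ contains both $h$ and $k$, so it is not a message. Hence $a$ is the message.

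The process $(x)x[\mathbf 0]$ satisfies $\mathsf{Echo}$. So if $\langle k\rangle\models\mathsf{Msg}_n$, then $\langle k\rangle\mid(x)x[\mathbf 0]\Longrightarrow n[\mathbf 0]$, and $k=n$.

Conversely, let $R\models\mathsf{Echo}$ and take $h$ not in $R$. Then $R\mid\langle k\rangle\Longrightarrow h[\mathbf 0]$ for some $k$, and $k=h$ by (F1). Replacing $h$ by $n$ gives $R\mid\langle n\rangle\Longrightarrow n[\mathbf 0]$ by (F2). Thus $\langle n\rangle\models\mathsf{Msg}_n$. ∎

For a closed formula $\mathcal A$, define
$$\begin{aligned}
\mathsf{May}_{\mathsf{in}\,n}(\mathcal A)&:=\forall z.\,\big(n[0]\triangleright\Diamond\,n[z[\mathcal A]]\big)@z,\\
\mathsf{May}_{\mathsf{out}\,n}(\mathcal A)&:=\forall z.\,\big((\Diamond(z[\mathcal A]\mid n[0]))@n\big)@z,\\
\mathsf{May}_{\mathsf{open}\,n}(\mathcal A)&:=\forall z.\,\big(n[z[0]]\triangleright\Diamond(\mathcal A\mid z[0])\big),\\
\mathsf{May}_{\langle n\rangle}(\mathcal A)&:=\mathsf{Msg}_n\mid(0\wedge\mathcal A),\\
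\mathsf{May}_{?n}(\mathcal A)&:=\mathsf{Msg}_n\triangleright\Diamond\mathcal A .
\end{aligned}$$

**Lemma 3.7.** *Suppose that $P$ is an atom, or that $\mu$ is $\mathsf{in}\,n$ or $\mathsf{out}\,n$. Then $P\models\mathsf{May}_\mu(\mathcal A)$ iff $P\overset{\mu}{\rightsquigarrow}P'\models\mathcal A$ for some $P'$.*

*Proof.* The cases $\langle n\rangle$ and $?n$ follow from Lemma 3.6 and (F4). For capabilities, the implication from right to left follows from (3.1), whatever the value of $z$. For the converse, instantiate $z$ with a name $m\neq n$ that does not occur in $P$.

*Entering and exiting.* For $R$ not containing $m$, put $O(R)=m[R]\mid n[\mathbf 0]$ and $I(R)=n[m[R]]$. In these processes all atoms lie inside $m$, and none mentions $m$. So nothing can enter, leave or open $m$, and the only reductions are

- $O(R)\longrightarrow O(R')$ and $I(R)\longrightarrow I(R')$, where $R\longrightarrow R'$;
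- $O(R)\longrightarrow I(R')$, where $R\xrightarrow{\mathsf{in}\,n}R'$;
- $I(R)\longrightarrow O(R')$, where $R\xrightarrow{\mathsf{out}\,n}R'$.

In each case $R'$ again does not contain $m$. The formula for $\mathsf{in}\,n$ therefore yields a path from $O(P)$ to some $I(P')$ with $P'\models\mathcal A$, and such a path spells out $P\overset{\mathsf{in}\,n}{\rightsquigarrow}P'$. Likewise, the formula for $\mathsf{out}\,n$ yields a path from $I(P)$ to some $O(P')$ with $P'\models\mathcal A$, which spells out $P\overset{\mathsf{out}\,n}{\rightsquigarrow}P'$.

*Opening.* Here $P$ is an atom and $P\mid n[m[\mathbf 0]]\Longrightarrow P'\mid m[\mathbf 0]$ with $P'\models\mathcal A$. At least one reduction is needed. This forces $P\equiv\mathsf{open}\,n.P_1$, and the first reduct is $P_1\mid m[\mathbf 0]$. Since $m$ does not occur in $P_1$, the ambient $m[\mathbf 0]$ takes no further part. Hence $P_1\Longrightarrow P'$. ∎

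### 3.4. Soundness

**Theorem 3.8 (Soundness).** *If $P\simeq_{\rm int}Q$, then $P=_LQ$.*

*Proof.* We show that bisimilar processes agree on each closed formula, by induction on its number of connectives. The cases $\top,\neg,\vee,\forall$ are immediate. The connectives $0$, $\mid$ and $n[-]$ are handled by clauses 1, 2 and 3, and $\Diamond$ by iterating clause 5. For $@$ and $\triangleright$, Lemma 3.5 gives $n[P]\simeq_{\rm int}n[Q]$ and $P\mid R\simeq_{\rm int}Q\mid R$, and the induction hypothesis applies to these pairs. ∎

## 4. Completeness in the full calculus

Let $L$ be the restriction of $=_L$ to atoms. We shall prove that $=_L\ \subseteq\widehat L$ and that $L$ is stable. Both facts come from formulas that determine a process up to $\widehat L$ within a suitable set of processes.

### 4.1. Frozen subterms and universes

**Definition 4.1.** Let $X$ be a finite set of closed terms whose set $N$ of names is nonempty. An *instance* of a subterm of a member of $X$ is obtained by replacing its free variables by names in $N$. Let $G$ be the finite set of instances of the subterms of the forms $\mathsf{cap}.P$, $\langle\eta\rangle$ and $(x)P$. The *universe* generated by $X$ is the set $U$ of processes whose active atoms all belong to $G$.

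The atoms in $U$ are exactly the members of $G$. A process is in $U$ iff all its components are, and $n[P]\in U$ iff $P\in U$.

**Lemma 4.2.** *The universe $U$ contains $X$, and every atom in $U$ has a transition to a member of $U$. If $\langle n\rangle\in U$, then $U$ is closed under $\overset{\mu}{\rightsquigarrow}$ for every label $\mu$ with name $n$.*

*Proof.* Every instance is in $U$, by induction on the subterm. In particular $X\subseteq U$.

An atom of $G$ has at least one transition whose label has its name in $N$. Every such transition leads to $\mathbf 0$ or to an instance, hence into $U$. It follows that $U$ is closed under transitions with such labels.

A reduction rearranges ambients and replaces one or two active atoms by the results of their transitions. The labels involved have their names in $N$, since the messages of $G$ carry only names in $N$. So $U$ is also closed under reduction. Together with closure under parallel composition, this gives the last assertion. ∎

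### 4.2. Detecting infinite multiplicity

Let $\mathcal C$ be a closed formula all of whose models are single. A process is *$\mathcal C$-free* if none of its components satisfies $\mathcal C$. Define
$$\mathsf{Clear}_n(\mathcal C):=\top\blacktriangleright\mathsf{May}_{\mathsf{in}\,n}\big(\neg(\mathcal C\mid\top)\big).$$
By Lemma 3.7, $P\models\mathsf{Clear}_n(\mathcal C)$ iff there are a process $R$, called a *helper*, and a $\mathcal C$-free process $P'$ such that
$$P\mid R\overset{\mathsf{in}\,n}{\rightsquigarrow}P'.$$
Stuttering is useful here, since it lets one modality consume any finite number of movement capabilities.

**Lemma 4.3.**

1. *If $d\models\mathcal C$, then $!d\not\models\mathsf{Clear}_n(\mathcal C)$.*
2. *A finite, possibly empty, parallel composition of models of $\mathsf{Clear}_n(\mathcal C)$ is a model of it.*
3. *Let $Q$ be $\mathcal C$-free. Then $\mathsf{Clear}_n(\mathcal C)$ holds of every ambient $m[Q]$, and of every atom $a$ such that $a\xrightarrow{\mu}Q$ for a label $\mu$ with name $n$.*

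*Proof.* (1) By (F3), infinitely many copies of $d$ remain as components after any finite sequence of steps from $!d\mid R$.

(2) The process $\mathsf{in}\,n.\mathbf 0$ is a helper for $\mathbf 0$. If $R_1,R_2$ are helpers for $P_1,P_2$, then $R_1\mid\mathsf{out}\,n.\mathbf 0\mid R_2$ is a helper for $P_1\mid P_2$: run the first answer, then the added $\mathsf{out}\,n$, then the second answer.

(3) For $m[Q]$, use the helper $\mathsf{in}\,n.\mathbf 0\mid\mathsf{open}\,m.\mathbf 0$. For an atom with $\mu=\mathsf{in}\,n$, use $\mathbf 0$. For the other labels, use $\mathsf{in}\,n.\mathbf 0\mid R_\mu$, where
$$R_{\mathsf{out}\,n}=\mathsf{in}\,n.\mathbf 0,\qquad R_{\mathsf{open}\,n}=n[\mathbf 0],\qquad R_{\langle n\rangle}=(x)\mathbf 0,\qquad R_{?n}=\langle n\rangle .$$
In every case there is an answer that consumes the helper and ends in $Q$. ∎

### 4.3. Local characteristic formulas and completeness

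**Definition 4.4.** A closed formula $\mathcal F$ *characterises $P$ on $U$* if $P\models\mathcal F$, and $P\,\widehat L\,Q$ for every $Q\in U$ that satisfies $\mathcal F$.

**Lemma 4.5.** *For every universe $U$ and every $P\in U$, some formula $\mathcal F_P$ characterises $P$ on $U$.*

*Proof.* We use induction on the height of $P$. We treat first its components, then their replications, and then $P$ itself.

*Components.* For a component $m[P']$, take $m[\mathcal F_{P'}]$, using the induction hypothesis.

Let $a$ be an atomic component. For each of the finitely many atoms $b\in U$ with $b\neq_La$, choose a closed formula true of $a$ and false of $b$. Let $\mathcal F_a$ be the conjunction of these formulas and $\mathsf{Atom}$. Its models in $U$ are atoms logically equivalent to $a$, as required.

In both cases the formula has only single models.

*Replicated components.* Let $d$ be a component of $P$. Put $\mathcal C=\mathcal F_d$, and let $M$ be the set of models of $\mathcal C$ in $U$, so that $d\in M$. We claim that, for some name $n$,
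$$\text{every member of }M\text{ satisfies }\mathsf{Clear}_n(\mathcal C). \tag{4.1}$$

Suppose that $d$ is an ambient. Then every member of $M$ is an ambient $m[Q]$ of the same height as $d$. The components of $Q$ lie in $U$ and have smaller height, so they are not in $M$. Hence $Q$ is $\mathcal C$-free, and Lemma 4.3(3) gives (4.1) for any $n$.

Suppose that $d$ is an atom. Then $M$ consists of logically equivalent atoms. Choose $a\in M$ of least guard depth. By Lemma 4.2 there is a transition $a\xrightarrow{\mu}Q$ with $Q\in U$. Let $n$ be the name of $\mu$. By (F4) and minimality, no component of $Q$ is in $M$, so $Q$ is $\mathcal C$-free. Lemma 4.3(3) gives $a\models\mathsf{Clear}_n(\mathcal C)$. All members of $M$ satisfy the same formulas as $a$, which proves (4.1).

With this $n$, put
$$\mathcal F_{!d}:=\neg\big((\mathsf{One}\wedge\neg\mathcal C)\mid\top\big)\ \wedge\ \neg\mathsf{Clear}_n(\mathcal C).$$
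The first conjunct says that every component satisfies $\mathcal C$. So $!d\models\mathcal F_{!d}$, by Lemma 4.3(1).

Let $Q\in U$ satisfy $\mathcal F_{!d}$. All its components are in $M$, and hence are $\widehat L$-related to $d$. If there were finitely many, (4.1) and Lemma 4.3(2) would give $Q\models\mathsf{Clear}_n(\mathcal C)$. So they form a countably infinite family, and any bijection with the components of $!d$ shows that $!d\ \widehat L\ Q$.

*The whole process.* Write $P$ in the form (2.1), and put
$$\mathcal F_P:=0\mid\mathcal F_{c_1}\mid\dots\mid\mathcal F_{c_r}\mid\mathcal F_{!d_1}\mid\dots\mid\mathcal F_{!d_s}.$$
Then $P\models\mathcal F_P$. A model $Q\in U$ splits into parts that lie in $U$ and are $\widehat L$-related to the corresponding parts of $P$. Hence $P\,\widehat L\,Q$. ∎

**Theorem 4.6 (Completeness).** *If $P=_LQ$, then $P\simeq_{\rm int}Q$.*

*Proof.* We first show that $L$ is stable. Let $a=_Lb$ and $a\xrightarrow{\mu}P'$, and let $n$ be the name of $\mu$. Let $U$ be the universe generated by $a$, $b$ and $\langle n\rangle$. Since $a\overset{\mu}{\rightsquigarrow}P'$, Lemma 4.2 gives $P'\in U$. Let $\mathcal F_{P'}$ characterise $P'$ on $U$.

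By Lemma 3.7, $a$ satisfies $\mathsf{May}_\mu(\mathcal F_{P'})$, and therefore so does $b$. By the same lemma, $b\overset{\mu}{\rightsquigarrow}Q'\models\mathcal F_{P'}$ for some $Q'$. Lemma 4.2 gives $Q'\in U$, so $P'\,\widehat L\,Q'$. Thus $L$ is stable, and $\widehat L\subseteq\ \simeq_{\rm int}$ by Lemma 3.4.

Now let $P=_LQ$, and take the universe generated by $P$, $Q$ and any message. The formula that characterises $P$ on it holds of $P$, hence of $Q$. So $P\,\widehat L\,Q$, and $P\simeq_{\rm int}Q$. ∎

### 4.4. The inductive characterisation

The equality of $=_L$ and $\simeq_{\rm int}$ is now proved. It remains to recover the inductive description given in [8, §4.1].

Write $P\overset{\langle\mathsf{cap}\rangle}{\Longrightarrow}P'$ for $\mathsf{cap}.P\overset{\mathsf{cap}}{\rightsquigarrow}P'$. This means reductions followed, in the case of a movement, by any number of stuttering rounds.

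The reductions must be allowed even when there is no round, and we read the notation of [8] in this way. For example, let $R=\ !\mathsf{open}\,h.k[\mathbf 0]\mid\ !\mathsf{open}\,k.h[\mathbf 0]$ with $h\ne k$. Then $\mathsf{in}\,n.(R\mid h[\mathbf 0])$ and $\mathsf{in}\,n.(R\mid k[\mathbf 0])$ are bisimilar because their bodies reduce to each other, although the bodies are not bisimilar and cannot stutter.

**Definition 4.7.** The relation $\sim_{\rm ind}$, abbreviated to $\sim$, is defined on closed terms by the following clauses. Juxtaposition of relations denotes composition.

- **(i)** $\mathbf 0\sim Q$ iff $Q\equiv\mathbf 0$.
- **(ii)** $n[P]\sim Q$ iff $Q\equiv n[Q']$ with $P\sim Q'$.
- **(iii)** $P_1\mid P_2\sim Q$ iff $Q\equiv Q_1\mid Q_2$ with $P_1\sim Q_1$ and $P_2\sim Q_2$.
- **(iv)** $!P\sim Q$ iff $Q\equiv\ !Q_1\mid\dots\mid\ !Q_r\mid Q_{r+1}\mid\dots\mid Q_s$ with $1\le r\le s$ and $P\sim Q_i$ for all $i$.
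- **(v)** $\mathsf{cap}.P\sim Q$ iff $Q\equiv\mathsf{cap}.Q'$ with $P\overset{\langle\mathsf{cap}\rangle}{\Longrightarrow}\sim Q'$ and $Q'\overset{\langle\mathsf{cap}\rangle}{\Longrightarrow}\sim P$.
- **(vi)** $\langle n\rangle\sim Q$ iff $Q\equiv\langle n\rangle$.
- **(vii)** $(x)P\sim Q$ iff $Q\equiv(x)Q'$ and, for some $m$ occurring in neither process, $Q\mid\langle m\rangle\Longrightarrow\sim P\{m/x\}$ and $(x)P\mid\langle m\rangle\Longrightarrow\sim Q'\{m/x\}$.

This recursion is well founded. In (v) and (vii), the sum of the guard depths of the two arguments decreases, by (F1). In (ii)–(iv), that sum does not increase and the left term gets smaller. So exactly one relation satisfies the seven equivalences.

**Theorem 4.8.** *The relations $\sim_{\rm ind}$ and $\simeq_{\rm int}$ are equal.*

*Proof.* It suffices to show that $\simeq_{\rm int}$ satisfies (i)–(vii). Clauses (i)–(iii) follow from Definition 3.1 and Lemma 3.5.

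*Clause (iv).* The implication from right to left follows from Lemma 3.5, since $!P$ absorbs further copies of $!P$ and $P$.

Conversely, let $!P\simeq_{\rm int}Q$. If $P\equiv\mathbf 0$, take $r=s=1$ and $Q_1=\mathbf 0$. Otherwise consider the bijection given by Lemma 3.5. Each component $c$ of $P$ has infinitely many copies in $!P$, while $Q$ has finitely many different components. So $c$ is bisimilar to some $f(c)$ of multiplicity $\omega$ in $Q$.

Each component $e$ of $Q$ is bisimilar to some component of $P$. Form $Q_e$ from $P$ by replacing that one component by $e$, and every other component $c$ by $f(c)$. Then $P\simeq_{\rm int}Q_e$ by Lemma 3.5. Write $Q$ in the form (2.1), which has at least one replicated factor, and replace each single factor $e$, replicated or not, by $Q_e$. This only adds components that already have multiplicity $\omega$. So the result is still $Q$, now in the required form.

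*Clauses (v)–(vii).* Call two atoms $a,b$ *matched* if, for some $\mu$, $P$ and $Q$,
$$a\xrightarrow{\mu}P,\qquad b\xrightarrow{\mu}Q,\qquad b\overset{\mu}{\rightsquigarrow}\,\simeq_{\rm int}P,\qquad a\overset{\mu}{\rightsquigarrow}\,\simeq_{\rm int}Q,$$
where the name of $\mu$ occurs in neither atom if $\mu$ is an input. A process bisimilar to an atom is an atom. So the three clauses together say that two atoms are bisimilar iff they are matched.

Let $a\simeq_{\rm int}b$. If both are abstractions, take $\mu=\ ?m$ with $m$ fresh. Otherwise one of them has a transition whose label $\mu$ is not an input. The other must answer it, and so has a $\mu$-transition too, by (F4). In either case clause 4, used in both directions, shows that $a$ and $b$ are matched.

For the converse, let $E$ consist of the pairs $(a\sigma,b\sigma)$, where $a,b$ are matched and $\sigma$ is a map from names to names. This relation is symmetric. By the previous paragraph and Lemma 3.5,
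$$P\simeq_{\rm int}Q'\quad\text{implies}\quad P\sigma\ \widehat E\ Q'\sigma\quad\text{for every }\sigma. \tag{4.2}$$

We show that $E$ is stable. Let $a,b$ be matched, with $a\xrightarrow{\mu}P$ and $b\overset{\mu}{\rightsquigarrow}Q'\simeq_{\rm int}P$, and consider a transition of $a\sigma$. If $\mu=\ ?m$, redefine $\sigma(m)$ to be the name received in that transition. This changes neither $a\sigma$ nor $b\sigma$. By (F4), in all cases the transition is now $a\sigma\xrightarrow{\mu\sigma}P\sigma$. By (F2) and (4.2), it is answered by $b\sigma\overset{\mu\sigma}{\rightsquigarrow}Q'\sigma$.

Thus $E$ is stable, and matched atoms are bisimilar by Lemma 3.4. ∎

Theorems 3.8, 4.6 and 4.8 together give the characterisation theorem of [8].

**Corollary 4.9.** *For all processes $P,Q$ of MA,*
$$P=_LQ\quad\Longleftrightarrow\quad P\simeq_{\rm int}Q\quad\Longleftrightarrow\quad P\sim_{\rm ind}Q .$$

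## 5. Conclusions and future work

The finiteness that makes the Hennessy–Milner argument work for AL is that of the atoms of a process, rather than that of its reducts. Completeness can then be proved without knowing which atoms are equivalent, and this is why the eta law never enters. The price is that the formulas separating atoms in Lemma 4.5 are chosen, not constructed.

We have not revisited the other results of [8], namely the comparison with barbed congruence, the axiomatisation on a subcalculus, the synchronous variant and undecidability. Nor does our method settle the extension to name restriction raised there. With restriction under replication, a computation can create unboundedly many names, so its atoms are no longer confined to a finite set as in Lemma 4.2.
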